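\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\id}{{\rm id}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Dual cohomology of Hopf $C^*$-algebras and amenability:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ng proved that a locally compact group $G$ is amenable if and only if the
first dual cohomology of $C_0(G)$, or equivalently of $C_r^*(G)$, vanishes
for every bicomodule. We will give a short proof which uses neither
Johnson's theorem on $L^1(G)$ nor Ruan's theorem on $A(G)$. The latter is
replaced by one elementary inequality for vector states.
\end{abstract}

\noindent {\small 2020 Mathematics Subject Classification: Primary:
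46L55, 43A07; Secondary: 46L07, 22D25}

\section*{0\hspace{0.25in}Introduction}

In \cite{Ng}, Ng associated dual cohomology groups $H^n_d(S;X)$ with a Hopf
$C^*$-algebra $S$ and an $S$-bicomodule $X$. His main theorem,
\cite[Theorem 4.6]{Ng}, characterises the amenability of a locally compact
group $G$ by the vanishing of $H^1_d(S;X)$, both for $S=C_0(G)$ and for
$S=C_r^*(G)$. We will prove this theorem, for arbitrary $G$ and $X$, directly
from the classical descriptions of amenability recalled in
Theorem \ref{classical}.

\medskip

The original proof passes to a Hopf von Neumann algebra, identifies its dual
cohomology with the operator cohomology of the predual, and then quotes the
theorems of Johnson \cite{John} and Ruan \cite{Ruan}. Most of the difficulty
lies in Ruan's theorem that $A(G)$ is operator amenable when $G$ is amenable.
The two later approaches to that theorem which are closest to ours are the
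following.

\begin{enumerate}
\item The shortest proof that we know goes through Aristov, Runde and Spronk
\cite[Theorem 2.4]{ARS}. It starts from a quasi-central approximate identity
of $L^1(G)$ (due to Losert and Rindler \cite{LR}, and refined by Stokke). It
then uses a convergence theorem of Granirer and Leinert, and spectral
synthesis for the diagonal of $G\times G$ (see \cite{Herz}), to obtain
operator biflatness. Together with Leptin's theorem, this gives operator
amenability.

\item Willson \cite{Will}, following Ruan and Xu \cite{RX}, works with vector
states obtained by applying a multiplicative unitary to simple tensors. His
estimates take place in Hilbert space, but the vectors are again required to
satisfy a quasi-centrality condition.
\end{enumerate}

\noindent
We will also use vector states, namely those of the functions
\[
\zeta(p,q)=\eta(p)\,\xi(p^{-1}q),
\]
where $\eta$ is almost invariant and $\xi$ is \emph{any} unit vector with
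small enough support. Such a state is known exactly on the diagonal. The two
other properties that we need both follow from Lemma \ref{key}, which is
proved by comparing two vectors in one representation. Thus quasi-centrality,
spectral synthesis, biflatness and the theorems of Granirer--Leinert and
Leptin all drop out. So do Hopf von Neumann algebras and operator projective
tensor products.

\medskip

Section 1 contains the definitions. In Section 2, we will construct the
states and use them to write down a primitive of any cocycle. In the final
section, we will complete the proof by testing one explicit cocycle for each
of the two algebras. Only definitions are taken from \cite{Ng}. The sources
of the ideas are given in Remarks \ref{credit} and \ref{last}.

\section{Bicomodules and dual cohomology}

\noindent{\bf Notation:}
{\em Throughout, $G$ is a locally compact group with identity $e$, a fixed
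left Haar measure and left regular representation $\lambda$. Operator spaces
are complete and $\otimes$ is the spatial tensor product. Bounded functionals
and non-degenerate $*$-homomorphisms on a $C^*$-algebra are extended to its
multiplier algebra in the usual way. The extensions have the same norm and
are strictly continuous on bounded sets.}

\medskip

The letter $S$ stands for $C_0(G)$ or $C_r^*(G)$. The coproduct
$\delta:S\to M(S\otimes S)$ is given by $\delta(h)(s,t)=h(st)$ in the first
case and by $\delta(\lambda_s)=\lambda_s\otimes\lambda_s$ in the second. It is
standard that each of $\delta(S)(1\otimes S)$ and $\delta(S)(S\otimes 1)$
spans a dense subspace of $S\otimes S$.

For an operator space $X$, let $M_S(X\otimes S)$ be the space of multipliers
of the $S$-bimodule $X\otimes S$. A multiplier $y$ is given by its products
$y\cdot z,\ z\cdot y\in X\otimes S$ ($z\in S$). If $T$ is completely bounded
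on $X$, then $T\otimes\id$ acts on multipliers by
$((T\otimes\id)y)\cdot z=(T\otimes\id)(y\cdot z)$. For $a\in S^*$, the slice
$(\id\otimes a)y\in X$ is the limit of $(\id\otimes a)(y\cdot z_k)$, where
$(z_k)$ is an approximate unit of $S$. The limit exists because $a$
factorises as $a'(\,\cdot\,z)$ with $a'\in S^*$ and $z\in S$. It follows that
$\|\id\otimes a\|\leq\|a\|$ and
$(\id\otimes a)(T\otimes\id)=T(\id\otimes a)$. The same applies to
$M_S(S\otimes X)$.

\begin{definition}[{\cite[\S\S1--2]{Ng}}]
(a) An \emph{$S$-bicomodule} is an operator space $X$ with completely bounded
maps $\beta:X\to M_S(X\otimes S)$ and $\gamma:X\to M_S(S\otimes X)$ such that
\begin{gather*}
(\beta\otimes\id)\beta=(\id\otimes\delta)\beta,\qquad
(\id\otimes\gamma)\gamma=(\delta\otimes\id)\gamma,\\
(\id\otimes\beta)\gamma=(\gamma\otimes\id)\beta.
\end{gather*}
We call it \emph{2-sided non-degenerate} if each of $\beta(X)\cdot S$ and
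$S\cdot\beta(X)$ has dense span in $X\otimes S$, and likewise for $\gamma$.

\smallskip\noindent
(b) A \emph{cocycle} is a completely bounded map $T:X\to M(S)$ with
\[
\delta T=(T\otimes\id)\beta+(\id\otimes T)\gamma .
\]
The space $H^1_d(S;X)$ consists of the cocycles modulo the maps
\[
\partial f=(f\otimes\id)\beta-(\id\otimes f)\gamma\qquad(f\in X^*).
\]
\end{definition}

For $a,b\in S^*$ and $x\in X$, we put
\[
ab=(a\otimes b)\delta,\qquad a\cdot x=(\id\otimes a)\beta(x),\qquad
x\cdot a=(a\otimes\id)\gamma(x).
\]
Slicing the identities in (a) shows that $X$ is an $S^*$-bimodule, with
bounded actions. Slicing those in (b) gives, for a cocycle $T$ and
$f\in X^*$,
\begin{align}
(ab)(Tx)&=a(T(b\cdot x))+b(T(x\cdot a)),\label{coc}\\
a(\partial f(x))&=f(a\cdot x-x\cdot a).\label{cob}
\end{align}
For $m\in(S\otimes S)^*$, we also put
\[
a\cdot m=(a\otimes m)(\delta\otimes\id),\qquad
m\cdot a=(m\otimes a)(\id\otimes\delta).
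\]
Thus $a\cdot(b\otimes c)=ab\otimes c$ and $(b\otimes c)\cdot a=b\otimes ca$.

\medskip

For $h\in C_b(G)$, write $h_t(s)=h(st)$. Let $E$ be the unital $C^*$-algebra
of those $h$ for which $t\mapsto h_t$ is norm continuous. The following
classical theorem is all that we need about amenability (see
\cite[Chapters 2 and 3]{Green} or \cite[Appendices F and G]{BHV}; conditions
(ii) and (iii) are those of Reiter and Hulanicki).

\begin{theorem}\label{classical}
Each of the following is equivalent to the amenability of $G$.
\begin{enumerate}
\item[(i)] $E$ has a state which is invariant under all the maps
$h\mapsto h_t$.
\item[(ii)] There is a net of unit vectors $\eta_j\in C_c(G)\subseteq L^2(G)$
such that $\|\lambda_s\eta_j-\eta_j\|\to0$ uniformly for $s$ in compact sets.
\item[(iii)] There is $f\in C_r^*(G)^*$ with $f(\lambda(k))=\int_G k$ for all
$k\in L^1(G)$.
\end{enumerate}
\end{theorem}

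\section{Approximate codiagonals}

We will first show how a suitable net of states produces primitives. No
non-degeneracy is assumed.

\begin{proposition}\label{average}
Let $(m_i)$ be a net of states on $S\otimes S$ and put
$\epsilon_i=m_i\circ\delta$. Let $A$ be a subset of $S^*$ which contains every
$\epsilon_i$ and separates the points of $M(S)$. Suppose that for each
$a\in A$,
\begin{equation}\label{diag}
a\cdot m_i-m_i\cdot a\to0,\qquad a\epsilon_i\to a,\qquad \epsilon_ia\to a
\end{equation}
in norm. Then $H^1_d(S;X)=(0)$ for every $S$-bicomodule $X$.
\end{proposition}
\noindent\textbf{Proof:}
Let $T$ be a cocycle and let $L=(T\otimes\id)\beta:X\to M(S\otimes S)$, so
that $(b\otimes c)(Lx)=b(T(c\cdot x))$. For $m\in(S\otimes S)^*$, $a\in S^*$
and $x\in X$, we have
\begin{equation}\label{homotopy}
m(L(a\cdot x-x\cdot a))=(m\cdot a-a\cdot m)(Lx)+a(T((m\circ\delta)\cdot x)).
\end{equation}
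Indeed, for $m=b\otimes c$, this is (\ref{coc}) with $c\cdot x$ in place of
$x$. Each term of (\ref{homotopy}) is the value of $m$ at an element of
$M(S\otimes S)$ which does not depend on $m$; for the last term, the element
is $\delta((a\otimes\id)Lx)$. Product functionals separate the points of
$M(S\otimes S)$, so (\ref{homotopy}) holds for every $m$.

Take limits along an ultrafilter refining the order filter of the net, and
define $g,\phi,\psi\in X^*$ by
\[
g(x)=\lim_i m_i(Lx),\qquad \phi(x)=\lim_i\epsilon_i(Tx),\qquad
\psi(x)=\lim_i\phi(x\cdot\epsilon_i).
\]
Let $a\in A$. By (\ref{coc}), we have
$a(T(\epsilon_i\cdot x))=(a\epsilon_i)(Tx)-\epsilon_i(T(x\cdot a))$. Hence
(\ref{homotopy}) and (\ref{diag}) give
\[
g(a\cdot x-x\cdot a)=a(Tx)-\phi(x\cdot a).
\]
The functional $\psi$ will remove the last term. For $b\in A$, (\ref{coc})
and (\ref{diag}) give
\[
\phi(a\cdot x\cdot b)
=\lim_i\big[(b\epsilon_i)(T(a\cdot x))-b(T((\epsilon_ia)\cdot x))\big]=0 .
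\]
As $A$ contains every $\epsilon_i$, it follows that $\psi(a\cdot x)=0$.
Moreover, $\psi(x\cdot a)=\lim_i\phi(x\cdot(a\epsilon_i))=\phi(x\cdot a)$.
Thus $f=g-\psi$ satisfies $f(a\cdot x-x\cdot a)=a(Tx)$ for all $a\in A$, and
$T=\partial f$ by (\ref{cob}).

\bigskip

The next lemma is the main point of the paper. For a unit vector $\theta$, we
denote by $\omega_\theta$ the state $y\mapsto\langle y\theta,\theta\rangle$.

\begin{lemma}\label{key}
Let $S=C_r^*(G)$. If $\zeta\in C_c(G\times G)$ and $\theta\in C_c(G)$ have
$L^2$-norm one, then
\[
\|\omega_\theta\cdot\omega_\zeta-\omega_\zeta\cdot\omega_\theta\|\leq
2\sup\{\|\lambda_{qp^{-1}}\theta-\theta\|:\zeta(p,q)\neq0\}.
\]
\end{lemma}
\noindent\textbf{Proof:}
The representation $\pi=\id\otimes\delta$ of $S\otimes S$ on
$L^2(G\times G;L^2(G))$ is given by
$(\pi(\lambda_s\otimes\lambda_t)F)(p,q)=\lambda_tF(s^{-1}p,t^{-1}q)$.
Consider the unit vectors
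\[
v(p,q)=\zeta(p,q)\,\theta,\qquad w(p,q)=\zeta(p,q)\,\lambda_{qp^{-1}}\theta .
\]
By definition, $\omega_v\circ\pi=\omega_\zeta\cdot\omega_\theta$. Since
$t(t^{-1}q)(s^{-1}p)^{-1}=qp^{-1}s$, we have
\[
(\pi(\lambda_s\otimes\lambda_t)w)(p,q)
=\zeta(s^{-1}p,t^{-1}q)\,\lambda_{qp^{-1}}\lambda_s\theta .
\]
The unitary $\lambda_{qp^{-1}}$ cancels in the inner product with $w(p,q)$,
and so
\[
\omega_w(\pi(\lambda_s\otimes\lambda_t))
=\omega_\theta(\lambda_s)\,\omega_\zeta(\lambda_s\otimes\lambda_t)
=(\omega_\theta\cdot\omega_\zeta)(\lambda_s\otimes\lambda_t).
\]
Integrating against functions in $L^1(G\times G)$, we get
$\omega_w\circ\pi=\omega_\theta\cdot\omega_\zeta$. Finally,
$\|\omega_w-\omega_v\|\leq2\|w-v\|$, and $\|w-v\|$ is at most the supremum in
the statement.

\begin{proposition}\label{exist}
If $G$ is amenable, then $(m_i)$ and $A$ as in Proposition \ref{average} exist
for (a) $S=C_0(G)$ and (b) $S=C_r^*(G)$.
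\end{proposition}
\noindent\textbf{Proof:}
Let $(\eta_j)$ be as in Theorem \ref{classical}(ii).

\smallskip\noindent
(a) Let $A$ be the set of point evaluations and put
\[
m_j(y)=\int_G y(p,p^{-1})\,|\eta_j(p)|^2\,dp .
\]
Then $\epsilon_j$ is evaluation at $e$, which is the identity of $S^*$. If $a$
is evaluation at $s$, left invariance of the measure gives
\[
(a\cdot m_j-m_j\cdot a)(y)
=\int_G y(p,p^{-1}s)\big(|\eta_j(s^{-1}p)|^2-|\eta_j(p)|^2\big)\,dp .
\]
By the Cauchy--Schwarz inequality,
$\|a\cdot m_j-m_j\cdot a\|\leq2\|\lambda_s\eta_j-\eta_j\|\to0$.

\smallskip\noindent
(b) Let $A=\{\omega_\theta:\theta\in C_c(G),\ \|\theta\|_2=1\}$. It separates
the points of $M(S)\subseteq{\cal L}(L^2(G))$ by polarisation. The indices
are the pairs $i=(j,U)$ with the product order, where $U$ decreases through
the neighbourhoods of $e$. Given $i$, compactness provides a neighbourhood
$V$ of $e$ with $pVp^{-1}\subseteq U$ for all $p\in\supp\eta_j$. Choose any
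unit vector $\xi_i\in C_c(G)$ supported in $V$, and put
\[
\zeta_i(p,q)=\eta_j(p)\,\xi_i(p^{-1}q),\qquad m_i=\omega_{\zeta_i}.
\]
We have
$((\lambda_s\otimes\lambda_s)\zeta_i)(p,q)=\eta_j(s^{-1}p)\,\xi_i(p^{-1}q)$.
Integrating first in $q$, we find that
$\langle(\lambda_s\otimes\lambda_s)\zeta_i,\zeta_i\rangle
=\langle\lambda_s\eta_j,\eta_j\rangle$. So $\zeta_i$ is a unit vector and
$\epsilon_i=\omega_{\eta_j}\in A$.

Let $a=\omega_\theta\in A$. If $\zeta_i(p,q)\neq0$, then
$qp^{-1}=p(p^{-1}q)p^{-1}\in U$. Therefore, by Lemma \ref{key},
\[
\|a\cdot m_i-m_i\cdot a\|\leq2\sup_{s\in U}\|\lambda_s\theta-\theta\|\to0 .
\]
Now apply the lemma again, with $(\theta\otimes\theta,\eta_j)$ in place of
$(\zeta,\theta)$. The functional being estimated is
$\epsilon_ia\otimes a-a\otimes a\epsilon_i$, and its restriction to
$1\otimes S$ is $a-a\epsilon_i$. Hence
\[
\|a-a\epsilon_i\|\leq
2\sup_{p,q\in\supp\theta}\|\lambda_{qp^{-1}}\eta_j-\eta_j\|\to0 .
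\]
As $S^*$ is commutative, this proves (\ref{diag}).

\begin{remark}\label{credit}
(a) Proposition \ref{average} adapts Johnson's argument with approximate
diagonals \cite{John2}. The formula $m\circ(T\otimes\id)\beta$ appears in
\cite[Proposition 2.8(b)]{Ng} for an exact codiagonal $m$ and a non-degenerate
$\beta$. The measures in Proposition \ref{exist}(a) are the familiar ones from
the theory of group algebras.

\smallskip\noindent
(b) The passage from $v$ to $w$ in Lemma \ref{key} is a variant of Fell's
absorption principle. Thickening $\eta_j$ to $\zeta_i$ is in the spirit of
Herz's extension of coefficients from a closed subgroup \cite{Herz}, and
neighbourhoods like $V$ also occur in \cite{ARS}. The vectors in \cite{Will}
are formed with the multiplicative unitary of the commutant, and
quasi-centrality is needed there to control $m_i\circ\delta$. We have not
found Lemma \ref{key}, or its use to avoid quasi-centrality, in the
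literature.

\smallskip\noindent
(c) The states in Proposition \ref{exist}(b) lie in $A(G\times G)$, which
embeds isometrically in $(S\otimes S)^*$, and $A$ has dense span in $A(G)$.
So they form a contractive operator approximate diagonal for $A(G)$. Thus the
hard part of Ruan's theorem has been proved along the way.
\end{remark}

\section{Dual cohomology and amenability}

We can now prove \cite[Theorem 4.6]{Ng}.

\begin{theorem}\label{main}
For a locally compact group $G$, the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is amenable.
\item[(ii)] $H^1_d(C_0(G);X)=(0)$ for every $C_0(G)$-bicomodule $X$.
\item[(iii)] $H^1_d(C_r^*(G);X)=(0)$ for every $C_r^*(G)$-bicomodule $X$.
\item[(iv)] $H^1_d(C_r^*(G);X)=(0)$ for every 2-sided non-degenerate
$C_r^*(G)$-bicomodule $X$.
\end{enumerate}
\end{theorem}
\noindent\textbf{Proof:}
By Propositions \ref{average} and \ref{exist}, (i) implies (ii) and (iii).
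Trivially, (iii) implies (iv).

\medskip\noindent
(ii)$\Rightarrow$(i). Let $S=C_0(G)$ and $X=\{h\in E:h(e)=0\}$. Here
$M_S(X\otimes S)=C_b(G;X)$, which we regard as a subspace of
$C_b(G\times G)$. Put
\[
\beta(h)=\delta(h)-1\otimes h,\qquad \gamma(h)=1\otimes h .
\]
Note that $\beta(h)$ is the bounded continuous $X$-valued function
$t\mapsto h_t-h(t)1$. Both maps are completely bounded. Both
$(\beta\otimes\id)\beta(h)$ and $(\id\otimes\delta)\beta(h)$ equal
$(r,s,t)\mapsto h(rst)-h(st)$, and the two identities involving $\gamma$ are
immediate. So $X$ is a bicomodule, and the inclusion $T:X\to M(S)$ is a
cocycle by the definition of $\beta$.

By (ii), there is $f\in X^*$ with $T=\partial f$, that is,
\[
h(t)=f(h_t-h(t)1)-f(h)\qquad(h\in X,\ t\in G).
\]
Define a bounded functional $\mu$ on $E=X\oplus\mathbb{C}1$ by $\mu|_X=-f$ and
$\mu(1)=1$. The last equation says that $\mu(h_t)=\mu(h)$ for $h\in X$, and
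hence for $h\in E$. Thus $\mu$ is a non-zero invariant measure on the spectrum
of $E$. Its normalised total variation is an invariant state, so $G$ is
amenable by Theorem \ref{classical}(i).

\medskip\noindent
(iv)$\Rightarrow$(i). We may assume that $G\neq\{e\}$. Fix $r\neq e$ and let
$u=\lambda_r$. On $X=S=C_r^*(G)$, consider the completely bounded maps
\[
\beta(x)=\delta(x),\qquad \gamma(x)=\delta(x)(u\otimes1),\qquad Tx=x(1-u).
\]
Since $\delta(u)=u\otimes u$, the two sides of the three bicomodule identities
send $x$ to $(\delta\otimes\id)\delta(x)$ multiplied on the right by $1$,
$u\otimes u\otimes1$ and $u\otimes1\otimes1$ respectively. So $X$ is a
bicomodule. It is 2-sided non-degenerate by the density property of $\delta$
stated in Section 1, its adjoint form, and the equalities $uS=Su=S$. The map
$T$ is a cocycle because
\begin{align*}
(T\otimes\id)\beta(x)+(\id\otimes T)\gamma(x)
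&=\delta(x)\big((1-u)\otimes1+u\otimes(1-u)\big)\\
&=\delta(x)(1-u\otimes u)=\delta(Tx).
\end{align*}
By (iv), there is $f\in S^*$ such that
\[
x(1-u)=(f\otimes\id)\delta(x)-\big((\id\otimes f)\delta(x)\big)u
\qquad(x\in S).
\]
Both sides are strictly continuous on bounded sets, so this holds for
$x\in M(S)$. Taking $x=\lambda_s$, we get
$\lambda_s(1-u)=f(\lambda_s)\lambda_s(1-u)$. As $u\neq1$, it follows that
$f(\lambda_s)=1$ for all $s\in G$. Hence $f(\lambda(k))=\int_Gk$ for
$k\in L^1(G)$, and $G$ is amenable by Theorem \ref{classical}(iii).

\begin{remark}\label{last}
(a) The proof of (ii)$\Rightarrow$(i) is the classical argument with functions
modulo constants (see \cite[Theorem 2.5]{John}), which also underlies
\cite[Proposition 4.4]{Ng}. Working with functions on $G$ makes the restricted
cochain complex and the appendix of \cite{Ng} unnecessary.

\smallskip\noindent
(b) In \cite{Ng}, the converse for $C_r^*(G)$ is obtained from the bicomodule
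with $\beta=\delta$ and $\gamma=0$. The twist by $u$ allows both coactions to
be non-degenerate. Consequently, Theorem \ref{main} holds whether
non-degeneracy in (iv) is required of one coaction or of both.
\end{remark}

\end{document}
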